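\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{goal}{Goal}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}{Open problem}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\DynFO}{\textup{\textsc{DynFO}}}
\newcommand{\Valid}{\mathrm{Valid}}
\newcommand{\Basic}{\mathrm{Basic}}

\title{Dynamic Graph Queries via Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A context-free path query asks which pairs of nodes of a labeled graph are
joined by a path that spells a word of a given context-free language.
Mu\~noz, Vortmeier and Zeume proved that on acyclic graphs the answer can be
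kept up to date by first-order formulas while edges are inserted and deleted.
Their proof analyzes derivation trees with up to three gaps and has separate
case distinctions for insertions and deletions.

We give a short, self-contained proof that needs neither. A modification
assigns one of three heights to each parse item, and reachability between
items of equal height is not affected by it. This yields one update rule for
both insertions and deletions. Heights also give a short proof for extended
conjunctive regular path queries with linear constraints on acyclic graphs.
\end{abstract}

\section{Introduction}\label{section:introduction}

First-order logic cannot express that two nodes of a graph are connected by a
path. It can, however, often repair such information after one edge has
changed. The class \DynFO{} of Patnaik and Immerman~\cite{PI97} consists of
the queries whose answers, together with some auxiliary relations, can be
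updated by first-order formulas after each modification of the database. A
closely related framework was studied by Dong and Su~\cite{DS95}.

Mu\~noz, Vortmeier and Zeume~\cite{MVZ16} examined query languages for graph
databases in this setting. Among their results, the one we regard as the main
theorem places every context-free path query in \DynFO{} on acyclic graphs.
It generalizes earlier results on context-free word problems~\cite{GMS12} and
on Dyck paths in acyclic graphs~\cite{WS07}. Acyclicity can probably not be
dropped: on general graphs, Dyck reachability is complete for polynomial time
under bounded first-order reductions with precomputation~\cite{BJ17}.

The program in~\cite{MVZ16} stores information about derivation trees with one
gap, and such a tree is witnessed by two paths. The proof first defines
$6$-ary and $8$-ary relations for trees with two and three gaps from the stored
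ones, by going through the ways in which such trees branch. An insertion then
leads to four cases. For a deletion, each witness path is in one of three
situations. This gives nine cases, of which two are worked out
in~\cite{MVZ16}.

\begin{goal}
Maintain context-free path queries on acyclic graphs without trees with
several gaps, and without asking how witness paths meet the modified edge.
\end{goal}

\subparagraph*{Contributions}
We view the stored information as ordinary reachability in a graph of parse
items $(X,x,y)$, where $X$ is a nonterminal and $x,y$ are nodes. When an edge
leaving $u$ is modified, let $h(x)=1$ if $x$ reaches $u$ and $h(x)=0$
otherwise, and give the item $(X,x,y)$ the height $h(x)-h(y)$. Heights add up
along the rules of the grammar. From this we deduce, in a few lines each, that
\begin{itemize}
\item no edge of the item graph ascends, and edges between items of equal
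  height are unchanged, and
\item the unchanged edges suffice to decide which items are derivable after
  the modification.
\end{itemize}
The second fact defines the new item graph. By the first, each of its paths
consists of at most three unchanged pieces and two further edges, so the new
reachability relation is definable as well.

This proves the theorem in full: for all context-free languages, under
insertions and deletions, without built-in order or arithmetic, and with
auxiliary relations of arity four as in~\cite{MVZ16}. The only outside fact
used is the Chomsky normal form. We also reprove the results of~\cite{MVZ16} on
labeled products, distances and extended conjunctive regular path queries
(ECRPQs) for acyclic graphs. Their results for graphs with cycles and their
lower bounds are not revisited.

\subparagraph*{Related work}
The proof in~\cite{MVZ16} is the only earlier proof of the general theorem
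that we know of. It extends the techniques of Weber and Schwentick~\cite{WS07}
and of Gelade, Marquardt and Schwentick~\cite{GMS12}. Bouyer, Jug\'e and
Markey~\cite{BJM16,BJM17} adapted the program of~\cite{WS07} to Dyck languages
over unbounded alphabets and to the maintenance of witness paths.

Several of our ingredients are old. Up to the order of arguments, our
auxiliary relations are those of~\cite{MVZ16}, which go back
to~\cite{GMS12,WS07}. Treating trees with one gap as paths in a graph of items
is familiar from the parallel algorithms of Rytter~\cite{Ry85} and of Ullman
and Van Gelder~\cite{UV88}. The set of nodes that reach $u$ underlies the
classical deletion rule for acyclic graphs~\cite{DS95,PI97}, which Dong and
Pang~\cite{DP97} extended to certain sets of edges. New paths are assembled
from few unaffected pieces in, for example,~\cite{SVZ17,DKMTVZ24}.
Lemma~\ref{lemma:height} below is an abstract form of those arguments. Our
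contribution is the height of an item and Lemma~\ref{lemma:items}, which
makes that argument applicable to the item graph.

\subparagraph*{Outline}
Section~\ref{section:preliminaries} fixes the setting and introduces heights.
The main theorem is proved in Section~\ref{section:pathqueries}. Products and
ECRPQs follow in Section~\ref{section:tuples}, and
Section~\ref{section:conclusion} closes with an open problem.

\section{Preliminaries}\label{section:preliminaries}

\subparagraph*{Graph databases and path queries}
A \emph{$\Sigma$-labeled graph} $G$ has a finite set $V$ of nodes and an edge
relation $E_\sigma\subseteq V^2$ for each symbol $\sigma$ of a fixed finite
alphabet $\Sigma$. It is \emph{acyclic} if $E=\bigcup_\sigma E_\sigma$ has no
directed cycle, and in particular no loop. Paths may be empty, and the
\emph{label} of a path is the word spelled by its edges. For
$L\subseteq\Sigma^*$, the \emph{$L$-path query} returns all pairs $(x,y)$ such
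that some path from $x$ to $y$ has its label in $L$.

For a binary relation $B$ we write $B^*$ for its reflexive and transitive
closure and $B^k$ for its $k$-fold composition. For fixed $k$, the relation
$B^k$ is first-order definable from $B$.

\subparagraph*{Dynamic complexity framework}
The setting is the one of~\cite{PI97,MVZ16}. The set $V$ is fixed and the graph
starts without edges. A \emph{modification} inserts a pair $(u,v)$ into some
$E_\sigma$ or deletes it. A \emph{dynamic program} stores finitely many
auxiliary relations over $V$, which are initialized by first-order formulas.
After a modification, each of them is redefined by a first-order \emph{update
formula}, which may refer to $u$, $v$ and the old input and auxiliary
relations. A query is \emph{in \DynFO{} on acyclic graphs} if some program has
a relation $Q$ that equals the query answer after every sequence of
modifications during which the graph stays acyclic.

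Primes mark objects after a modification. The relations $E'_\sigma$ are
definable from the old ones and $u,v$ without quantifiers, so update formulas
may use them.

\subparagraph*{Heights}
All our updates of reachability relations rest on the following notion.

\begin{definition}[Height function]
Let $G$ and $G'$ be graphs, labeled or not, on the same nodes, and let $h$
assign an integer to each node. An edge or a path from $a$ to $b$ is
\emph{flat} if $h(a)=h(b)$, and it \emph{ascends} if $h(a)<h(b)$. We call $h$ a
\emph{height function} for $(G,G')$ if no edge of $G$ or $G'$ ascends and both
graphs have the same flat edges, with the same labels.
\end{definition}

\begin{lemma}\label{lemma:height}
Let $h$ be a height function for $(G,G')$ with at most $k$ values. Let $E$ and
$E'$ be the edge relations of the two graphs, ignoring labels, and let
$F=\{(a,b)\in E^*\mid h(a)=h(b)\}$.
\begin{enumerate}
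\item $G$ and $G'$ have the same flat paths. In particular, $(a,b)\in F$ if and
  only if $G'$ has a flat path from $a$ to $b$.
\item $(E')^*=(F\cup E')^{2k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As no edge ascends, a flat path consists of flat edges. This gives (a), and
with it the inclusion $\supseteq$ in (b). Conversely, a path in $G'$ has at most
$k-1$ edges that are not flat. They cut it into at most $k$ flat, possibly
empty, paths. Hence it is covered by at most $2k-1$ steps of $F\cup E'$, and
also by exactly $2k-1$ steps because $F$ is reflexive.
\end{proof}

As a first use of the lemma we recover the classical result on reachability in
acyclic graphs~\cite{DS95,PI97}. The same function $h$ is used in all later
proofs.

\begin{example}\label{example:acyclic}
Let $G$ and $G'$ be acyclic graphs that differ only in edges leaving a node
$u$, and let $T=E^*$ be the reachability relation of $G$. Put
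\[
  h(x)=1 \text{ if } T(x,u), \qquad h(x)=0 \text{ otherwise.}
\]
An edge $(u,v)$ of $G$ or $G'$ leads from height $1$ to height $0$. Indeed, a
shortest path from $v$ to $u$ in $G$ would use no edge leaving $u$, so it would
lie in both graphs and close a cycle in one of them. Every other edge $(x,y)$
belongs to both graphs, and it does not ascend since $T(y,u)$ implies $T(x,u)$.
Thus $h$ is a height function for $(G,G')$, and Lemma~\ref{lemma:height}(b) with
$k=2$ is a first-order update formula for $T$. \qed
\end{example}

\section{Dynamic Context-Free Path Queries}\label{section:pathqueries}

In this section we prove the main theorem of~\cite{MVZ16}.

\begin{theorem}\label{theorem:main}
For every context-free language $L$, the $L$-path query is in \DynFO{} on
acyclic graphs.
\end{theorem}

Take a grammar for $L\setminus\{\epsilon\}$ with start symbol $S$ in Chomsky
normal form, so that every rule reads $X\to YZ$ or $X\to\sigma$. An \emph{item}
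is a triple $(X,x,y)$ of a nonterminal and two arbitrary nodes. A
\emph{witness} for it is a path from $x$ to $y$ whose label can be derived from
$X$; such a path is never empty. An item is \emph{valid} if it has a witness,
and \emph{basic} if it has a witness of length one.

For each rule $X\to YZ$ and all nodes $x,y,z$, we say that $(X,x,z)$
\emph{splits} into $(Y,x,y)$ and $(Z,y,z)$. We write $I\rhd(J,K)$ if $I$ splits
into $J$ and $K$, in either order. The \emph{item graph} $H$ of $G$ has the
items as its nodes, and it has an edge from $I$ to $J$ whenever $I\rhd(J,K)$ for
some valid item $K$. We denote its edge relation by $H$ as well.

Now let a modification turn $G$ into $G'$, and thereby $H$ into $H'$. Extend the
function $h$ of Example~\ref{example:acyclic} to items by
\[
  h(X,x,y)=h(x)-h(y)\in\{-1,0,1\}.
\]
Since paths do not ascend, an item that is valid in $G$ or in $G'$ has height
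$0$ or $1$. Since the middle node of a split cancels,
\begin{equation}\label{equation:additive}
  I\rhd(J,K) \quad\text{implies}\quad h(I)=h(J)+h(K).
\end{equation}

\begin{lemma}\label{lemma:items}
\leavevmode
\begin{enumerate}
\item $h$ is a height function for $(H,H')$.
\item An item is valid in $G'$ if and only if $H'$ has a flat path from it to
  an item that is basic in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider an edge $(I,J)$ of $H$ or $H'$, with $I\rhd(J,K)$ and $K$ valid in
the corresponding graph. By~\eqref{equation:additive} we have
$h(I)-h(J)=h(K)\ge 0$, so the edge does not ascend. If it is flat, then
$h(K)=0$. A witness for $K$ is then a flat path, which lies in both $G$ and $G'$
by Lemma~\ref{lemma:height}(a). Hence $(I,J)$ lies in both $H$ and $H'$.

(b) Basic items are valid. If $(I,J)\in H'$ and $J$ is valid, then $I$ splits
into two valid items and is valid too, by concatenating their witnesses. This
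proves ``if''.

For ``only if'' we use induction on the length of a witness for an item $I$. If
the length is one, then $I$ is basic and the empty path will do. Otherwise the
first rule of a derivation gives $I\rhd(J,K)$ with shorter witnesses for $J$ and
$K$. All three items have height $0$ or $1$, so by~\eqref{equation:additive} one
of $J$ and $K$, say $K$, has height $0$. Then $(I,J)$ is a flat edge of $H'$, and
the induction hypothesis for $J$ provides the rest of the path.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{theorem:main})]
The program stores $T=E^*$, $R=H^*$ and the answer $Q$. In the graph without
edges no item is valid. So initially $T$ and $R$ are identity relations, and $Q$
is the identity if $\epsilon\in L$ and empty otherwise.

After an insertion or a deletion of an edge $(u,v)$, the relation $T$ is updated
as in Example~\ref{example:acyclic}. The relations $R$ and $Q$ are updated as
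follows, where $[\epsilon\in L]$ is a fixed truth value:
\begin{align*}
  F(I,J) &:= R(I,J)\wedge h(I)=h(J),\\
  \Valid'(I) &:= \exists J\,\bigl(F(I,J)\wedge\Basic'(J)\bigr),\\
  H'(I,J) &:= \exists K\,\bigl(I\rhd(J,K)\wedge\Valid'(K)\bigr),\\
  R' &:= (F\cup H')^5,\\
  Q'(x,y) &:= \Valid'(S,x,y)\vee\bigl(x=y\wedge[\epsilon\in L]\bigr).
\end{align*}
Here $\Basic'(X,x,y)$ is the disjunction of $E'_\sigma(x,y)$ over all rules
$X\to\sigma$.

By Lemma~\ref{lemma:items}(a), Lemma~\ref{lemma:height} applies to $(H,H')$ with
$k=3$. Its part (a) shows that $F(I,J)$ holds exactly if $H'$ has a flat path
from $I$ to $J$. By Lemma~\ref{lemma:items}(b), the second line therefore
defines validity in $G'$. Consequently the third line defines the new item
graph and the last line the new answer. The fourth line is correct by
Lemma~\ref{lemma:height}(b).

These are first-order formulas over $V$. The relation $R$ is stored as one
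$4$-ary relation for each pair of nonterminals. A quantifier over items is a
finite disjunction over nonterminals together with two quantifiers over nodes.
The condition $I\rhd(J,K)$ is a Boolean combination of equalities between nodes,
and $h(I)=h(J)$ is a Boolean combination of four atoms of the form
$T(\cdot,u)$.
\end{proof}

One modification can change polynomially many edges of $H$, so the general
reachability program of~\cite{DKMSZ18} could not simply be run on $H$. In
Lemma~\ref{lemma:height} the number of changed edges plays no role. For the same
reason the formulas above remain correct if all edges leaving $u$ are replaced
in one step, provided that the graph stays acyclic and the formulas are given
the new edge relations.

\section{Dynamic Queries on Tuples of Paths}\label{section:tuples}

In this section we apply heights to queries that compare several paths. Nothing
here is needed for Theorem~\ref{theorem:main}.

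\subsection{Maintaining Reachability in Products}

Let $\bot\notin\Sigma$ and
$\Gamma_m=(\Sigma\cup\{\bot\})^m\setminus\{(\bot,\dots,\bot)\}$. Fix a finite
automaton $\mathcal A$ over $\Gamma_m$. The \emph{$\mathcal A$-product} of
$\Sigma$-labeled graphs $G_1,\dots,G_m$ on $V$ has the nodes $(q,\vec x)$, where
$q$ is a state and $\vec x\in V^m$. It has an edge from $(p,\vec x)$ to
$(q,\vec y)$ if $\mathcal A$ has a transition from $p$ to $q$ on a letter
$\vec a$ such that, for every $i$, either $a_i=\bot$ and $x_i=y_i$, or $G_i$ has
an $a_i$-labeled edge $(x_i,y_i)$.

\begin{proposition}\label{proposition:product}
Reachability in the $\mathcal A$-product of $m$ acyclic graphs, each of them
subject to modifications, is in \DynFO.
\end{proposition}

\begin{proof}
Let $C$ be the edge relation of the product. It is first-order definable and
initially empty. The program stores the reachability relation of each $G_i$,
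and it stores $C^*$ as one $2m$-ary relation for each pair of states.

When $G_i$ is modified, take $h$ from Example~\ref{example:acyclic} and give
$(q,\vec x)$ the height $h(x_i)$. An edge of the old or new product either keeps
$x_i$ fixed or moves it along an edge of $G_i$ or $G_i'$, so it does not ascend.
If it is flat, then the edge it uses in the $i$th factor, if any, is flat too.
It thus belongs to both products. Now Lemma~\ref{lemma:height}(b) with $k=2$
updates $C^*$.
\end{proof}

An automaton with one state and the letters $(\sigma,\dots,\sigma)$ gives the
usual product of labeled graphs. For distances, where~\cite{MVZ16} identifies
$V$ with $\{0,\dots,n-1\}$ by built-in arithmetic, the same proof applies to the
graph with the edges $((x,i),(y,i+1))$ for $(x,y)\in E$ and $i<n-1$, and the
height $h(x)$ for $(x,i)$. There $(x,0)$ reaches $(y,\ell)$ exactly if $G$ has a
path of length $\ell$ from $x$ to $y$.

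\subsection{Maintaining ECRPQs with Linear Constraints}

An $m$-tuple of words is encoded as a word over $\Gamma_m$ by padding the
shorter words with $\bot$ at the end. A relation on words is \emph{regular} if
the encodings of its tuples form a regular language. An \emph{ECRPQ with linear
constraints}~\cite{BLLW12} asks for paths $\pi_i$ from $x_i$ to $y_i$, for
$1\le i\le m$, subject to two kinds of conditions. First, given tuples of their
labels must lie in given regular relations. Second, the numbers
$\ell_{i,\sigma}$ of $\sigma$-edges on $\pi_i$ must satisfy a given system of
linear inequalities with integer coefficients. The node variables $x_i,y_i$
need not be distinct. Some of them are output and the others are quantified
existentially.

\begin{theorem}[\cite{MVZ16}]\label{theorem:ecrpq}
On acyclic graphs, ECRPQs with linear constraints are in \DynFO.
\end{theorem}

\begin{proof}
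By the usual closure properties of regular relations, one automaton
$\mathcal A$ over $\Gamma_m$ accepts exactly the encodings of the $m$-tuples that
meet all conditions of the first kind. After negative terms are moved to the
other side, the inequalities compare expressions $s_1,\dots,s_r$ in the
$\ell_{i,\sigma}$ whose coefficients and constant terms are nonnegative. Choose
an integer $c$ that exceeds, for each $s_j$, the sum of its coefficients and its
constant term. Each letter of $\Gamma_m$ then increases $s_j$ by a fixed amount
less than $c$.

We count with the help of one more acyclic graph. The program links the nodes
that have occurred in modifications, in the order of their first occurrence,
into a directed path $P=p_0p_1\cdots p_{N-1}$, all of whose edges carry a fixed
symbol $\#\in\Sigma$. It stores the set of these nodes as well as the first and
the last of them. A modification appends at most two nodes, and this is
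first-order definable.

The value $ci+e$ of $s_j$, with $0\le e<c$, is represented by the pair
$(p_i,e)$. Extend $\mathcal A$ to an automaton $\mathcal B$ over $\Gamma_{m+r}$
that keeps the remainder $e_j$ of each $s_j$ in its state, starting with the
constant term. In each step it adds the increase of $s_j$ modulo $c$. In
component $m+j$ it reads $\#$ if this addition overflows, and $\bot$ otherwise.
The program maintains reachability in the $\mathcal B$-product of $m$ copies of
$G$ and $r$ copies of $P$ by Proposition~\ref{proposition:product}. One
modification of $G$ causes at most $m+2r$ modifications of factors, whose update
formulas are composed.

Before the first modification all paths are empty, so the answer is first-order
definable. Afterwards every path of $G$ has at most $N-1$ edges. A counter
advances at most once per step, so if it starts in $p_0$ it never runs off $P$.
Hence suitable paths from $\vec x$ to $\vec y$ exist if and only if the node
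formed by the initial state and $(\vec x,p_0,\dots,p_0)$ reaches a node
$((q,\vec e\,),\vec y,\vec w)$ such that $q$ is accepting and the pairs
$(w_j,e_j)$ satisfy the required comparisons. Pairs are compared
lexicographically, with nodes ordered by the stored reachability relation of
$P$. This condition is first-order, and so is the query answer.
\end{proof}

\section{Conclusion}\label{section:conclusion}

A modification of an acyclic graph divides its nodes into two heights, and
nothing changes within a height. We have seen that the item graph of a
context-free grammar inherits this property with three heights, and that
products inherit it with two. One reachability update therefore maintains both
context-free path queries and ECRPQs on acyclic graphs.

Our proof simplifies the updates but does not reduce the auxiliary data. Barloy,
Tschirbs, Vortmeier and Zeume~\cite{BTVZ26} ask which resources, arity among
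them, are needed for context-free languages on words. The question carries over
to graphs.

\begin{openproblem}
Decide whether auxiliary relations of arity three suffice for all context-free
path queries on acyclic graphs.
\end{openproblem}

\end{document}
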